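\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Morse index and optimal a priori bounds]{Morse index and optimal a priori bounds for arbitrary solutions of Lane-Emden problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be any nontrivial solution of
\[
-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
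where $\Omega\subset\R^N$, $N\ge2$, is smooth and bounded and $p\ge p_0>1$ is subcritical or critical. We prove that the Morse index $m(u)$ is comparable to $\int_\Omega(p|u|^{p-1})^{N/2}$, and that
\[
C^{-1}m(u)^{1+\sigma/N}\le p\int_\Omega|\nabla u|^2\le C\,m(u)^{1+\sigma},\qquad \sigma=\tfrac4{p-1}-(N-2).
\]
Both powers are optimal, and all constants depend only on $\Omega$ and $p_0$. This is a sharp form of the a priori estimate of Bahri and Lions, and it remains valid up to the critical exponent, or as $p\to+\infty$ in the plane. We also find the optimal bound for $\|u\|_\infty$ in terms of the energy, and the order of the Morse index of the radial solutions in the ball, uniformly in the exponent and in the number of nodal regions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Lane-Emden problem
\begin{equation}\label{problem}
\begin{cases}-\Delta u=|u|^{p-1}u&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega,\end{cases}
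\end{equation}
in a smooth bounded domain $\Omega\subset\R^N$, $N\ge2$. The exponent is a real number with $1<p\le p_S$, where $p_S=\frac{N+2}{N-2}$ for $N\ge3$ and $p_S=+\infty$ for $N=2$. By a solution we mean a nontrivial one of class $C^2(\overline\Omega)$, with no condition on its sign or symmetry. We set
\[
V:=p|u|^{p-1},\qquad Q(\varphi):=\int_\Omega\big(|\nabla\varphi|^2-V\varphi^2\big),\qquad E(u):=p\int_\Omega|\nabla u|^2 .
\]
The \emph{Morse index} $m(u)$ is the largest dimension of a subspace of $H^1_0(\Omega)$ on which $Q$ is negative definite. It is at least the number of nodal regions of $u$. The factor $p$ in the \emph{energy} $E(u)$ matters only in the plane, where it is the usual normalization for large exponents.

For sign-changing solutions, the value of $m(u)$ is known mainly for radial solutions in the ball, near the ends of the range of $p$. De Marchis, Ianni and Pacella \cite{DIP1} proved that in the disc the radial solution with two nodal regions has index $12$ for large $p$. With $k$ nodal regions the index is $4k^2-k-2$ for large $p$ \cite{ADI}, while for $N\ge3$ it is $k+N(k-1)$ when $p$ is close to $p_S$ \cite{DIP2}. These computations rest on separation of variables and on the limit profile of the solution. They lead to the question of what determines the Morse index of an arbitrary solution, and of how much the index says about the solution.

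The basic general result is due to Bahri and Lions \cite{BL2}: for a fixed $p<p_S$, a set of solutions is bounded if and only if its Morse indices are bounded. Their proof is by blow-up and gives no rate. Polynomial bounds were later obtained by Yang \cite{Y} and by Hajlaoui, Harrabi and Mtiri \cite{HHM}, for wide classes of nonlinearities. As far as we know, the optimal powers have remained unknown even for \eqref{problem}. Moreover the constants in these results depend on $p$, so they give no information as $p\to p_S$. In the planar theory for large $p$ a bound on $E(u)$ is a standing hypothesis \cite{DIP3,DGIP}, also when bounds on the index are assumed \cite{DIP4}.

Our first result determines the Morse index of every solution up to a constant factor.

\begin{theorem}\label{thm:index}
Let $N\ge2$ and $p_0\in(1,p_S)$. There is $C=C(\Omega,p_0)$ such that every solution of \eqref{problem} with $p_0\le p\le p_S$ satisfies
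\begin{equation}\label{index}
C^{-1}\int_\Omega\big(p|u|^{p-1}\big)^{N/2}\le m(u)\le C\int_\Omega\big(p|u|^{p-1}\big)^{N/2}.
\end{equation}
\end{theorem}

For $N\ge3$ the second inequality is the Cwikel-Lieb-Rozenblum bound (see \cite{LY}), which holds for any nonnegative potential. The rest of the statement is nonlinear. For general potentials the second inequality fails when $N=2$, and the first fails in every dimension because of Hardy's inequalities.

To state the a priori bounds we put
\begin{equation}\label{exponents}
\sigma:=\frac4{p-1}-(N-2),\qquad \alpha:=\frac{\sigma}{N-1+\sigma}=\frac{N+2-(N-2)p}{p+3}.
\end{equation}
Both numbers tend to $0$ as $p\to p_S$, in every dimension.

\begin{theorem}\label{thm:bounds}
Under the assumptions of Theorem \ref{thm:index}, with $C=C(\Omega,p_0)$,
\begin{gather}
C^{-1}m(u)^{1+\sigma/N}\le E(u)\le C\,m(u)^{1+\sigma},\label{energy}\\
\|u\|_\infty^{\alpha(p+1)}\le C\,E(u).\label{sup}
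\end{gather}
\end{theorem}

For fixed $p$, the first inequality in \eqref{energy} goes back to the work of Bahri and Lions \cite{BL1} and Tanaka \cite{Ta} on min-max levels. The new assertions are the other two inequalities and the uniformity in $p$. The latter has the following consequence.

\begin{corollary}\label{cor}
Along any family of solutions with exponents $p_0\le p\le p_S$, the Morse index is bounded if and only if the energy is bounded. If $N=2$, then
\begin{equation}\label{planar}
\|u\|_\infty\le C(\Omega,p_0)\,m(u)^{\frac{(p+3)^2}{4(p^2-1)}} .
\end{equation}
Whenever $\sigma\log m(u)\le1$ we have $C^{-1}m(u)\le E(u)\le Cm(u)$ and, if $N=2$, $\|u\|_\infty\le Cm(u)^{1/4}$.
\end{corollary}

For positive solutions in the plane, a bound for $\|u\|_\infty$ independent of $p$ was proved by Kamburov and Sirakov \cite{KS}. Ianni and Salda\~na \cite{IS} showed that no such bound holds for all nodal solutions. By \eqref{planar} it is restored, in any domain, once the index is controlled.

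The next theorem shows that none of the three exponents in Theorem \ref{thm:bounds} can be improved, for any $N$ and any $p<p_S$. We write $a\asymp b$ if $C^{-1}a\le b\le Ca$.

\begin{theorem}\label{thm:ball}
Let $\Omega$ be the unit ball, $p_0\le p<p_S$, and let $u_k$ be the radial solution with $k$ nodal regions and $u_k(0)>0$.
\begin{itemize}
\item[$(i)$] Uniformly in $k$ and $p$, we have $E(u_k)\asymp m(u_k)^{1+\sigma/N}$ and
\[
m(u_k)\asymp\begin{cases}k^2&\text{if }N=2,\\ k(1+\sigma k)^{N-1}&\text{if }N\ge3.\end{cases}
\]
\item[$(ii)$] $E(u_k)\asymp\|u_k\|_\infty^{\alpha(p+1)}$ uniformly in $k$, and also in $p$ if $N=2$.
\item[$(iii)$] For fixed $p$ there are solutions $\tilde u_j$, $j\ge1$, with $m(\tilde u_j)\asymp j$ and $E(\tilde u_j)\asymp j^{1+\sigma}$.
\end{itemize}
\end{theorem}

In \cite{DIP2} the linear growth of $m(u_k)$ near $p_S$ is contrasted with the growth $k^N$ suggested by the linear problem. Part $(i)$ shows that the transition occurs at $k\asymp(p_S-p)^{-1}$. Parts $(i)$ and $(ii)$ also show that the power $1/4$ in Corollary \ref{cor} is optimal.

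One exponent is left undetermined. For fixed $p<p_S$, Theorem \ref{thm:bounds} gives $\|u\|_\infty^{\alpha(p+1)}\le Cm(u)^{1+\sigma}$, while the radial solutions reach the power $1+\sigma/N$. The two agree as $p\to p_S$, but we do not know the best power for a given $p$.

Let us describe the proofs. For the lower bound on $m(u)$ we use the decomposition of a measure into disjoint annuli due to Grigor'yan, Netrusov and Yau \cite{GNY}. They applied it to bound the index of a minimal surface from below by its total curvature, and this result, with the converse bound of Tysk \cite{Ty}, is the model for \eqref{index}. The decomposition reduces the problem to showing that $\int V^{N/2}$ is bounded on any annulus where $u$ is stable, however large its modulus (Section \ref{sec:lower}). As in \cite{BL2,F,Y}, we combine stability with the Pohozaev identity. That identity degenerates as $p\to p_S$, and we compensate for this with a weighted test function.

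In the plane the upper bound on $m(u)$ could be destroyed by long annuli on which $|x|^2V$ is small but does not decay. We show in Section \ref{sec:upper} that the equation excludes them.

The second inequality in \eqref{energy} reflects the fact that the energy cannot concentrate in a union of balls whose radii have a small sum. We prove this in Section \ref{sec:apriori} by the ball growth method, which Jerrard \cite{J} and Sandier \cite{Sa} introduced for Ginzburg-Landau vortices. Estimate \eqref{sup} comes from a monotonicity formula. Unlike Pacard's formula \cite{Pa}, it is not scale invariant, and it is adapted to the growth of the radial solutions. The proofs of Theorems \ref{thm:index} and \ref{thm:bounds} are concluded in Section \ref{sec:proofs}, and Theorem \ref{thm:ball} is proved in Section \ref{sec:ball}.

\tableofcontents

\section{Preliminary results}\label{sec:prelim}

From now on $u$ is a solution with $p_0\le p\le p_S$, extended by zero outside $\Omega$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $\Omega$ and $p_0$. We write $E=E(u)$ and
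\[
\M=\M(u):=\int V^{N/2},\qquad q:=N+\sigma=\frac{2(p+1)}{p-1}.
\]
Then $q\le C$, $p\sigma\le C$, $\alpha\asymp\sigma$ and $\alpha\le1-c$. Since $1\le p^{2/(p-1)}\le e^2$,
\begin{equation}\label{powers}
p|u|^{p+1}\asymp V^{q/2},\qquad u^2\asymp V^{q/2-1},\qquad E=p\int|u|^{p+1}\asymp\int V^{q/2}.
\end{equation}
The scaling $u\mapsto\lambda^{2/(p-1)}u(\lambda\,\cdot)$ preserves $\M$ and multiplies $E$ by $\lambda^\sigma$.

We first recall the Pohozaev identity in the forms that we need. Let
\[
h:=\frac{|\nabla u|^2}2+\frac{|u|^{p+1}}{p+1},\qquad T:=\nabla u\otimes\nabla u-\Big(\frac{|\nabla u|^2}2-\frac{|u|^{p+1}}{p+1}\Big)\mathrm{Id}.
\]
Then $|T|\le Ch$ and $\dv T=0$ in $\Omega$. Hence, if $\nu$ is the outer normal and $X$ is a Lipschitz vector field,
\begin{equation}\label{stress}
\int_\Omega T:DX=\frac12\int_{\partial\Omega}|\nabla u|^2X\cdot\nu .
\end{equation}
Taking for $X$ an extension of $\nu$ gives
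\begin{equation}\label{rellich}
p\int_{\partial\Omega}|\nabla u|^2\le CE.
\end{equation}
Likewise, for $B_r=B_r(x_0)$ with any center and almost every $r$,
\begin{equation}\label{pohozaev}
\int_{B_r}\tr T=r\int_{\partial B_r}\big(h-|\nabla_\tau u|^2\big)+\frac12\int_{\partial\Omega\cap B_r}|\nabla u|^2(x-x_0)\cdot\nu,
\end{equation}
where $\nabla_\tau$ is the tangential gradient. Since $\dv(u\nabla u)=|\nabla u|^2-|u|^{p+1}$ in $\R^N$, the trace can be written in two ways:
\begin{align}
\tr T&=\frac\sigma q|u|^{p+1}-\frac{N-2}2\dv(u\nabla u)\label{trace1}\\
&=\alpha h-2\beta\dv(u\nabla u),\qquad \beta:=\frac{N-2+\alpha}4.\label{trace2}
\end{align}

Next we check that the usual $\ep$-regularity lemma is uniform in $p$.

\begin{lemma}\label{lem:eps}
There are $\ep_0,c,C>0$, depending only on $N$ and $p_0$, such that:
\begin{itemize}
\item[$(i)$] if $\int_{B_r(x)}V^{N/2}\le\ep_0$, then $(r^2V(x))^{N/2}\le C\int_{B_r(x)}V^{N/2}$;
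\item[$(ii)$] if $x_0$ is a maximum point of $V$ and $\varrho=V(x_0)^{-1/2}$, then $\int_{B_\varrho(x_0)}V^{N/2}\ge c$. In particular $\M\ge c$.
\end{itemize}
The same holds for the restriction of $u$ to a nodal region, extended by zero.
\end{lemma}

\begin{proof}
Let $W=|u|^{\max\{1,p-1\}}$. By Kato's inequality $-\Delta W\le VW$ weakly in $\R^N$. The function $V^{N/2}$ is a multiple of $W^\theta$, where $\theta=\frac N2\min\{1,p-1\}$ stays in a compact subset of $(0,\infty)$. So the local maximum principle for subsolutions \cite[Theorem 4.1]{HL} gives
\begin{equation}\label{mean}
V\le4s^{-2}\text{ in }B_s(y)\quad\Longrightarrow\quad(s^2V(y))^{N/2}\le C_1\int_{B_s(y)}V^{N/2}.
\end{equation}
This proves $(ii)$.

For $(i)$ we may assume $V(x)>0$. Let $y$ maximize $(r-|y-x|)^2V(y)$ in $B_r(x)$ and put $d=(r-|y-x|)/2$. Then $V\le4V(y)$ in $B_d(y)$ and $r^2V(x)\le4d^2V(y)$. If $d^2V(y)>1$, then \eqref{mean} with $s=V(y)^{-1/2}$ gives $1\le C_1\ep_0$, which is false for small $\ep_0$. Hence $d^2V(y)\le1$, and \eqref{mean} with $s=d$ gives $(i)$.
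\end{proof}

Finally we state the decomposition theorem of \cite{GNY}. An \emph{annulus} is a set $A=\{r\le|x-x_0|<R\}$ with $0\le r<R<\infty$, and $2A:=\{r/2\le|x-x_0|<2R\}$.

\begin{theorem}[{\cite[Theorem 1.1]{GNY}}]\label{thm:GNY}
For every finite nonatomic Radon measure $\mu$ on $\R^N$ and every integer $n\ge1$ there are annuli $A_1,\dots,A_n$ such that the sets $2A_i$ are pairwise disjoint and $\mu(A_i)\ge c_N\,\mu(\R^N)/n$.
\end{theorem}

\section{Stable annuli and a lower bound for the Morse index}\label{sec:lower}

The aim of this section is the following estimate.

\begin{proposition}\label{prop:lower}
$\M\le C\,m(u)$.
\end{proposition}

We call $u$ \emph{stable} in an open set $D\subset\R^N$ if $Q(\varphi)\ge0$ for every $\varphi\in H^1_0(\Omega)$ whose support is a compact subset of $D$. The set $D$ may cross $\partial\Omega$. For a Lipschitz function $\zeta$ the equation gives
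\begin{equation}\label{uzeta}
\int|\nabla(u\zeta)|^2=\int|u|^{p+1}\zeta^2+\int u^2|\nabla\zeta|^2 .
\end{equation}
If $u$ is stable in $D$ and $\zeta$ has compact support in $D$, the inequality $Q(u\zeta)\ge0$ therefore reads $(p-1)\int|u|^{p+1}\zeta^2\le\int u^2|\nabla\zeta|^2$. By \eqref{powers} and \eqref{uzeta} we obtain
\begin{equation}\label{stab}
\int\big(V^{q/2}+|\nabla u|^2\big)\zeta^2\le C\int u^2|\nabla\zeta|^2 .
\end{equation}

\begin{lemma}\label{lem:annulus}
If $A$ is an annulus and $u$ is stable in the interior of $2A$, then $\int_AV^{N/2}\le C$.
\end{lemma}

\begin{proof}
Let $A=\{r\le|x|<R\}$. Since $V=0$ outside $\Omega$, we may shrink $A$ so that $R-r\le\diam\Omega$. By monotone convergence we may assume $r>0$.

\smallskip
\emph{Step 1. For $t\in[r,R]$ and $S_t:=\{\frac34t<|x|<\frac32t\}$ we have}
\begin{equation}\label{shell}
\int_{S_t}\big(V^{q/2}+|\nabla u|^2+t^{-2}u^2\big)\le Ct^{-\sigma}.
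\end{equation}
Let $\eta$ be a cut-off function equal to $1$ on $S_t$, supported in $\{t/2<|x|<2t\}$, with $|\nabla\eta|\le C/t$. Take $\zeta=\eta^{q/2}$ in \eqref{stab}. By \eqref{powers} and H\"older's inequality the right-hand side is at most
\[
C\Big(\int V^{q/2}\eta^q\Big)^{1-2/q}\Big(\int|\nabla\eta|^q\Big)^{2/q}.
\]
As $\int|\nabla\eta|^q\le Ct^{-\sigma}$, this bounds the first two terms in \eqref{shell}. The bound for the third follows from that for the first by H\"older's inequality.

\smallskip
\emph{Step 2. If $\sigma>0$, we may assume that $\ell:=1+\log(R/r)\le C\sigma^{-2}$.}

Fix $t_0=t_0(\Omega)$ such that for every ball of radius $2t_0$ there is a unit vector $b$ with $b\cdot\nu\ge\frac12$ on the part of $\partial\Omega$ inside the ball. Put $t=\min\{R,t_0\}$ and $t'=te^{-1/\sigma^2}$, and suppose that $r<t'$.

Let $\eta$ be a cut-off function equal to $1$ on $B_t$ and supported in $B_{3t/2}$, with $|\nabla\eta|\le C/t$. We use \eqref{stress} first with $X=\eta b$ and then with $X=\eta x$. By \eqref{shell} this gives
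\[
\int_{\partial\Omega}\eta|\nabla u|^2\le Ct^{-1-\sigma},\qquad\int\eta\tr T\le Ct^{-\sigma}.
\]
Also $|\int u\nabla u\cdot\nabla\eta|\le Ct^{-\sigma}$ by \eqref{shell}. Hence \eqref{trace1} yields $\sigma\int_{B_t}|u|^{p+1}\le Ct^{-\sigma}$. Since $p\le C/\sigma$, we get $\int_{B_t}V^{q/2}\le C\sigma^{-2}t^{-\sigma}$, and therefore
\[
\int_{B_{t'}}V^{N/2}\le C\Big((t')^\sigma\int_{B_t}V^{q/2}\Big)^{N/q}\le C\big(\sigma^{-2}e^{-1/\sigma}\big)^{N/q}\le C.
\]
So we can remove $B_{t'}$ from $A$ and assume in all cases that $r\ge t'$. If $R\le t_0$, then $\log(R/r)\le\sigma^{-2}$. Otherwise $R/r\le1+t_0^{-1}e^{1/\sigma^2}\diam\Omega$. This proves the claim.

\smallskip
\emph{Step 3. Conclusion.}
Take $\zeta=|x|^{\sigma/2}\eta$ in \eqref{stab}, where now $\eta=1$ on $A$, $\eta$ is supported in $\{\frac34r<|x|<\frac32R\}$ and $|\nabla\eta|\le C/|x|$. The gradient of $\eta$ vanishes outside $S_r\cup S_R$, and the support of $\eta$ is covered by $C\ell$ shells $S_t$ with $t\in[r,R]$. Thus, by \eqref{shell},
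\[
\int_A|x|^\sigma V^{q/2}\le C\int|x|^\sigma u^2|\nabla\eta|^2+C\sigma^2\int|x|^{\sigma-2}u^2\eta^2\le C(1+\sigma^2\ell)\le C.
\]
If $\sigma=0$ this is the assertion. If $\sigma>0$, we distinguish the points where $|x|^2V\ge1/\ell$ from the others and find
\[
V^{N/2}\le\ell^{\sigma/2}|x|^\sigma V^{q/2}+\ell^{-N/2}|x|^{-N}.
\]
By Step 2, $\ell^{\sigma/2}\le C$. The last term has integral at most $C\ell^{1-N/2}\le C$ over $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Apply Theorem \ref{thm:GNY} to $\mu=V^{N/2}dx$ with $n=m(u)+1$. Functions with disjoint supports are orthogonal for $Q$, so $u$ is stable in the interior of at least one set $2A_i$. By Lemma \ref{lem:annulus}, $\M\le C(m(u)+1)\le2Cm(u)$.
\end{proof}

\begin{remark}
For $p=p_S$ the proof does not use the domain. Hence, for all solutions of the Yamabe equation $-\Delta u=|u|^{4/(N-2)}u$ in $\R^N$, the Morse index is comparable to $\int|u|^{2N/(N-2)}$, with constants depending only on $N$. Here Theorem \ref{thm:GNY} is applied to the restrictions of $V^{N/2}dx$ to large balls.
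\end{remark}

\section{$N=2$: an upper bound for the Morse index}\label{sec:upper}

In this section $N=2$. We prove that the Cwikel-Lieb-Rozenblum bound holds for the potentials that come from \eqref{problem}.

\begin{proposition}\label{prop:upper}
If $N=2$, then $m(u)\le C\M$.
\end{proposition}

The proof is postponed until we have studied $V$ on long annuli.

\subsection{Decay of the potential in long annuli}
Given a center $y$, we use the coordinates $x=y+e^t(\cos\theta,\sin\theta)$ and set
\[
v(t,\theta):=e^{2t}V(x),\qquad Y(t):=\int_0^{2\pi}v(t,\theta)\,d\theta .
\]
The equation becomes $u_{tt}+u_{\theta\theta}=-vu/p$.

\begin{lemma}\label{lem:neck}
There are $\ep_1,\gamma,C>0$, depending only on $p_0$, with the following property. Let $0<r\le R$ and $B_{2R}(y)\subset\Omega$, and assume that $v\le\ep_1$ for $r/2\le e^t\le2R$. Then
\[
Y(t)\le C\,b(t),\qquad b(t):=(re^{-t})^\gamma+(e^t/R)^\gamma,\qquad\text{for }r\le e^t\le R.
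\]
\end{lemma}

\begin{proof}
\emph{Step 1. Large exponents.}
We claim that if $\gamma$ and $\ep_1$ are small and $p\ge p_1$, with $p_1$ large, then there is no $t\in[\log r,\log R]$ at which
\begin{equation}\label{slow}
Y>0,\qquad|(\log Y)'|\le\gamma,\qquad(\log Y)''\le\gamma^2 .
\end{equation}
Since $|(\log b)'|\le\gamma$ and $(\log b)''\le\gamma^2$, the claim shows that $Y/b$ has no positive interior maximum. At the endpoints $b\ge1$, so $Y\le2\pi\ep_1b$, as required.

Suppose that \eqref{slow} holds at $t$. We denote by $o(1)$ quantities that tend to $0$ with $\gamma+\ep_1+1/p$. Let
\[
s=p-1,\qquad\psi=|u|^{s/2},\qquad f=\int_0^{2\pi}\psi^2d\theta,\qquad z=-f'/f .
\]
As $Y=pe^{2t}f$, we have $|z-2|\le\gamma$. The equation gives
\[
f''\ge4\Big(1-\frac1s\Big)\int_0^{2\pi}(\psi_t^2+\psi_\theta^2)\,d\theta-\ep_1f.
\]
Put $D=f^{-1}\int_0^{2\pi}\big[(\psi_t+\frac z2\psi)^2+\psi_\theta^2\big]d\theta$. Then $\int_0^{2\pi}(\psi_t^2+\psi_\theta^2)\,d\theta=(D+z^2/4)f$, whence
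\[
\gamma^2\ge(\log f)''\ge4\Big(1-\frac1s\Big)D-\frac{z^2}s-\ep_1 .
\]
Thus $D=o(1)$, and $\psi=(1+o(1))\sqrt{f/2\pi}$ uniformly on the circle. In particular $u$ has a constant sign there, say positive, and $u=(1+o(1))u_*$, where $u_*$ is its minimum on the circle. From $s\nabla u=2u\nabla\psi/\psi$ we get
\[
\|pu_t+2u_*\|_{L^2(0,2\pi)}+\|pu_\theta\|_{L^2(0,2\pi)}=o(1)u_* .
\]
Let $B=B_{e^t}(y)\subset\Omega$. The divergence theorem and \eqref{pohozaev} give
\begin{gather*}
p\int_B|u|^p\ge-p\int_0^{2\pi}u_t\,d\theta=(4\pi+o(1))u_*,\\
p\int_B|u|^{p+1}=\frac{p(p+1)}4\int_0^{2\pi}(u_t^2-u_\theta^2)\,d\theta+\frac12\int_0^{2\pi}vu^2d\theta=(2\pi+o(1))u_*^2 .
\end{gather*}
On the other hand $u_*|u|^p\le|u|^{p+1}+u_*^{p+1}$ everywhere, and $p|B|u_*^{p+1}\le\pi\ep_1u_*^2$. Integrating over $B$ we obtain $4\pi\le2\pi+o(1)$. This contradiction proves the claim and fixes $p_1$ and $\gamma\in(0,1)$.

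\smallskip
\emph{Step 2. Exponents $p_0\le p\le p_1$.}
By scaling and translation let $R=1$ and $y=0$. As $\ep_1\to0$, the function $u$ is uniformly small in $\{\frac12\le|x|\le2\}$, and so is $\nabla u$ on $\partial B_1$, by elliptic estimates. Then $\int_{B_1}|u|^{p+1}$ is small by \eqref{pohozaev}. After decreasing $\ep_1$, H\"older's inequality gives $\int_{B_1}V\le\ep_0$. By Lemma \ref{lem:eps}, $V\le C$ in $B_{1/2}$, and hence in $B_1$. So $Y(t)\le Ce^{2t}\le Cb(t)$ for $t\le0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
Let $\ep\in(0,\ep_1/4)$ be a small number, to be fixed at the end.

\smallskip
\emph{Step 1. There is a nonempty set $P\subset\Omega$ with $\#P\le C_\ep\M$ and $V\le\ep\dist(\cdot,P)^{-2}$.}

Let $\ep'\le\ep_0$ be smaller than the constant $c$ of Lemma \ref{lem:eps}. For $x\in\Omega$ let $\rho(x)$ be the least radius for which $\int_{B_{\rho(x)}(x)}V=\ep'$. Select points $x_1,x_2,\dots$ as follows. At each step consider the points whose ball is disjoint from the balls already selected, and pick one for which $\rho$ is at most twice the infimum over these points. The process stops after at most $\M/\ep'$ steps. Let $P$ be the set of selected points.

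The ball of any $x\in\Omega$ meets a selected ball, and the first such ball has radius at most $2\rho(x)$. Hence $\dist(x,P)\le3\rho(x)$. Since $V(x)\le C\ep'\rho(x)^{-2}$ by Lemma \ref{lem:eps}, it suffices to take $\ep'$ small.

\smallskip
By Lemma \ref{lem:cover} in the Appendix, $\R^2\setminus P$ is covered by at most $C\#P$ squares and necks, with overlap bounded by an absolute constant. On each of these sets $G$ we shall impose at most $C$ linear conditions on $\varphi\in H^1_0(\Omega)$, extended by zero, which ensure that
\begin{equation}\label{local}
\int_GV\varphi^2\le\omega(\ep)\int_G|\nabla\varphi|^2 .
\end{equation}
Here $\omega(\ep)$ denotes quantities that tend to $0$ with $\ep$, uniformly in $u$ and $p$. If $G$ is a square, the condition $\int_G\varphi=0$ is enough, by Step 1 and Poincar\'e's inequality.

\smallskip
\emph{Step 2. Proof of \eqref{local} on a neck.}

Let $G$ have center $y\in P$ and correspond to an interval $I$ of values of $t$. We have $v\le4\ep$ on the neck enlarged by a factor $2$ on both sides. In the coordinates $(t,\theta)$ the two integrals in \eqref{local} are $\iint v\varphi^2$ and $\iint(\varphi_t^2+\varphi_\theta^2)$.

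Choose $r_\Omega>0$ such that each component of $\partial\Omega$ has diameter larger than $2r_\Omega$. With $t_*=\log\dist(y,\partial\Omega)$, put
\[
J=I\cap(-\infty,t_*-1],\qquad J'=I\cap\big([t_*-1,t_*]\cup[\log r_\Omega,\log\diam\Omega]\big).
\]
If $t\in I\setminus(J\cup J')$, the circle of radius $e^t$ is not contained in $\Omega$. For almost every such $t$ we therefore have $\int\varphi^2d\theta\le4\int\varphi_\theta^2d\theta$, and so $\int v\varphi^2d\theta\le16\ep\int\varphi_\theta^2d\theta$.

For $t\in J\cup J'$, let $\bar\varphi(t)$ be the mean of $\varphi$ on the circle. Then
\[
\int_0^{2\pi}v\varphi^2d\theta\le8\ep\int_0^{2\pi}\varphi_\theta^2d\theta+2Y(t)\bar\varphi(t)^2 .
\]
Let $Z$ consist of the finite endpoints of $J$ and of a maximal $1$-separated subset of $J'$, so that $\#Z\le C$. We have $Y\le8\pi\ep$ on $I$. By Lemma \ref{lem:neck} we also have $Y(t)\le Ce^{-\gamma\dist(t,Z)}$ on $J$, letting $r\to0$ if $J$ is unbounded. Hence
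\[
Y(t)\le\omega(\ep)\dist(t,Z)^{-2}\qquad\text{on }J\cup J'.
\]
We impose $\bar\varphi=0$ on $Z$. The one-dimensional Hardy inequality gives $\int_I\bar\varphi^2\dist(t,Z)^{-2}dt\le4\int_I(\bar\varphi')^2dt$, and \eqref{local} follows.

\smallskip
Finally we sum \eqref{local} over the covering. For a suitable $\ep=\ep(\Omega,p_0)$ we obtain $Q(\varphi)\ge\frac12\int|\nabla\varphi|^2$ on a subspace of codimension at most $C\M$. Thus $m(u)\le C\M$.\qed

\section{A priori estimates}\label{sec:apriori}

We return to an arbitrary dimension $N\ge2$. The two results of this section do not involve the Morse index.

\subsection{Estimate of the energy}

\begin{proposition}\label{prop:energy}
$E\le C\M^{1+\sigma}$.
\end{proposition}

The main ingredient is the following non-concentration property.

\begin{lemma}\label{lem:growth}
Let $n\ge1$, $S>0$ and $\rho=e^{-S}/n$. If $F$ is covered by at most $n$ balls of radius $\rho$, then
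\[
\sigma S\,p\int_F|u|^{p+1}\le C_2\big(E+n\rho^{-\sigma}\big),\qquad C_2=C_2(\Omega,p_0).
\]
\end{lemma}

\begin{proof}
Two closed balls which meet are contained in a closed ball whose radius is the sum of their radii. Merge the given balls in this way until they are disjoint. Then let each radius grow according to $dr/ds=r$, with fixed center, and merge again whenever two balls touch.

For $s\in[0,S]$ we obtain a family of disjoint balls covering $F$, whose radii are at least $\rho$ and have sum at most $e^{s-S}$. At most $2n$ balls appear in the whole process. During its lifetime each of them sweeps out a possibly empty open annulus $A$, with center $x_A$, and these annuli are pairwise disjoint.

For almost every $s$ and each ball $B_r$ of the family, \eqref{pohozaev} and \eqref{trace1} give
\[
\frac\sigma q\int_{B_r}|u|^{p+1}\le r\int_{\partial B_r}\Big(Ch+(N-2)\frac{u^2}{r^2}\Big)+e^{s-S}\int_{\partial\Omega\cap B_r}|\nabla u|^2 .
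\]
We sum over the family and integrate in $s$, recalling that $r\,ds=dr$. By \eqref{rellich},
\begin{equation}\label{grown}
\frac{\sigma S}q\,p\int_F|u|^{p+1}\le CE+(N-2)p\sum_A\int_A\frac{u^2}{|x-x_A|^2}.
\end{equation}
This proves the lemma if $N=2$.

If $N\ge3$, then $p\le C$. On $A=\{r_1<|x-x_A|<r_2\}$, Hardy's inequality holds for functions which vanish on the outer sphere. Using a cut-off function in $\{r_2/2<|x-x_A|<r_2\}$, we get
\[
\int_A\frac{u^2}{|x-x_A|^2}\le C\int_A\big(|\nabla u|^2+r_2^{-2}u^2\big)\le C\int_A\big(|\nabla u|^2+|u|^{p+1}\big)+Cr_2^{-\sigma}.
\]
The last step uses Young's inequality $r_2^{-2}u^2\le|u|^{p+1}+r_2^{-q}$. Since the annuli are disjoint and $r_2\ge\rho$, the sum in \eqref{grown} is at most $C(E+n\rho^{-\sigma})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
If $\sigma=0$, this is contained in \eqref{powers}. Otherwise let
\[
n=\lfloor\M/\ep_0\rfloor+1\le C\M,\qquad S=2C_2/\sigma,\qquad\rho=e^{-S}/n,
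\]
so that $n\rho^{-\sigma}=e^{2C_2}n^{1+\sigma}$. Let $F$ be the set of $x\in\Omega$ with $\int_{B_{\rho/2}(x)}V^{N/2}>\ep_0$. A maximal $\rho$-separated subset of $F$ has at most $n$ points. So Lemma \ref{lem:growth} gives
\[
p\int_F|u|^{p+1}\le\tfrac12E+\tfrac12n\rho^{-\sigma}.
\]
Outside $F$ we have $V\le C\rho^{-2}$ by Lemma \ref{lem:eps}, and hence
\[
p\int_{\Omega\setminus F}|u|^{p+1}\le C\int_{\Omega\setminus F}V^{\sigma/2}V^{N/2}\le C\rho^{-\sigma}\M\le Cn\rho^{-\sigma}.
\]
Adding the two estimates, we obtain $E\le Cn^{1+\sigma}$.
\end{proof}

\subsection{Estimate of the $L^\infty$ norm}
For balls $B_r$ with a fixed center we define the locally Lipschitz functions
\[
H(r):=p\int_{B_r}h,\qquad K(r):=\frac{p\beta}r\int_{\partial B_r}u^2,\qquad G:=H+K.
\]
We have $rK'=(N-2)K+2p\beta\int_{\partial B_r}u\,\partial_ru$. So \eqref{pohozaev} and \eqref{trace2} give, for almost every $r$,
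\begin{equation}\label{monotone}
rG'=\alpha H+(N-2)K+pr\int_{\partial B_r}|\nabla_\tau u|^2-\frac p2\int_{\partial\Omega\cap B_r}|\nabla u|^2(x-x_0)\cdot\nu .
\end{equation}
By \eqref{rellich}, the last term is at most $CrE$ in absolute value.

\begin{proposition}\label{prop:sup}
$\|u\|_\infty^{\alpha(p+1)}\le CE$.
\end{proposition}

\begin{proof}
Center the balls at a maximum point of $|u|$, and put $\mu=\|u\|_\infty$ and $\varrho=(p\mu^{p-1})^{-1/2}$. Since $\sigma+\alpha=\alpha q$ and $\varrho^{-q}\ge\mu^{p+1}$, it suffices to prove that
\begin{equation}\label{goal}
\varrho^{-\sigma-\alpha}\le CE.
\end{equation}
Let $\lambda_1$ be the first Dirichlet eigenvalue of $\Omega$ and $R_0=\max\{\diam\Omega,\lambda_1^{-1/2}\}$. Then $\varrho\le R_0$, because $\mu^{p-1}\ge\lambda_1$, and $G(R_0)=H(R_0)\le E$. Lemma \ref{lem:eps}$(ii)$ and H\"older's inequality give
\begin{equation}\label{core}
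p\int_{B_\varrho}|u|^{p+1}\ge c\varrho^{-\sigma}.
\end{equation}

Let $N\ge3$. As $\alpha<1\le N-2$, \eqref{monotone} implies $(r^{-\alpha}G)'\ge-Cr^{-\alpha}E$. Integrating over $(\varrho,R_0)$ we find $\varrho^{-\alpha}G(\varrho)\le CE$. Since $p\le C$, \eqref{core} gives $G(\varrho)\ge c\varrho^{-\sigma}$, and \eqref{goal} follows.

Let $N=2$. Now $\varrho^{-\sigma}\asymp\mu^2$ and $p\beta=\frac p{p+3}$, so that $0\le K\le2\pi\mu^2$. By \eqref{monotone}, the function $g=G-2\pi\mu^2\le H$ satisfies $rg'\ge\alpha g-CrE$. Integrating as before,
\begin{equation}\label{gbound}
r^{-\alpha}g(r)\le CE\qquad\text{for }0<r\le R_0.
\end{equation}
It remains to find a radius at which $g$ is of order $\mu^2$. By \eqref{pohozaev}, \eqref{trace1}, \eqref{rellich} and \eqref{core},
\[
rH'\ge c_1\alpha\mu^2-CrE\qquad\text{for almost every }r\ge\varrho.
\]
Define $r_1$ by $c_1\alpha\log(r_1/\varrho)=2\pi+1$. Then $r_1^\alpha\asymp\varrho^\alpha$ and $g(r_1)\ge\mu^2-Cr_1E$. If $r_1\le R_0$, \eqref{gbound} gives $r_1^{-\alpha}\mu^2\le CE$, which is \eqref{goal}. If $r_1>R_0$, then $\varrho^{-\alpha}\le C$, and \eqref{goal} follows from \eqref{core}.
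\end{proof}

\section{Proof of Theorems \ref{thm:index} and \ref{thm:bounds}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:index}]
The first inequality in \eqref{index} is Proposition \ref{prop:lower}. The second is Proposition \ref{prop:upper} if $N=2$. If $N\ge3$, it is the Cwikel-Lieb-Rozenblum bound \cite{LY}: for $V\ge0$, the operator $-\Delta-V$ has at most $C_N\int V^{N/2}$ negative Dirichlet eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds} and Corollary \ref{cor}]
By H\"older's inequality and \eqref{powers}, $\M^{q/N}\le CE$. Together with Proposition \ref{prop:energy} and Theorem \ref{thm:index}, this gives \eqref{energy}. Estimate \eqref{sup} is Proposition \ref{prop:sup}.

If $N=2$, then $\alpha(p+1)=\frac{4(p+1)}{p+3}\in(2,4)$ and
\[
\frac{1+\sigma}{\alpha(p+1)}=\frac{(p+3)^2}{4(p^2-1)}=\frac{(1+\sigma)^2}{2(2+\sigma)}\le\frac14+\sigma .
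\]
The corollary now follows from \eqref{energy} and \eqref{sup}.
\end{proof}

\section{Solutions in the ball: proof of Theorem \ref{thm:ball}}\label{sec:ball}

Let $\Omega=B$ be the unit ball and $p<p_S$. We recall two classical facts, see \cite{St,BW}. First, the radial solution $U$ in $\R^N$ with $U(0)=1$ has zeros $R_1<R_2<\dots\to\infty$, and $u_k=R_k^{2/(p-1)}U(R_k\,\cdot)$. Second, $u_k$ is given by Nehari's method. That is, $\int|\nabla u_k|^2$ is the minimum of $\sum_{i=1}^k\int|\nabla\varphi_i|^2$ over nonzero radial $\varphi_i\in H^1_0(B)$ which are supported in non-overlapping concentric annuli and satisfy $\int|\nabla\varphi_i|^2=\int|\varphi_i|^{p+1}$.

\begin{proof}[Proof of $(i)$]
Let $\delta=1$ if $N\ge3$ and $\delta=1/p$ if $N=2$. Put
\[
\kappa=\sigma/\delta\in[\sigma,C],\qquad w=(1+\kappa k)^{-1}.
\]
Note that $\kappa\asymp1$ if $N=2$. Since $c\le kw\le1/\sigma$, we have $(kw)^\sigma\asymp1$, and so $kw^{1-q}\asymp(kw^{1-N})^{q/N}$. In view of the first inequality in \eqref{energy}, it suffices to prove that
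\begin{equation}\label{radial}
E(u_k)\le Ckw^{1-q},\qquad m(u_k)\ge ckw^{1-N}.
\end{equation}
We use the variable $\tau=\log(1/|x|)$.

\smallskip
\emph{Step 1. The energy.}
Let $L=w/\delta$. Let $\varphi$ be continuous in $\tau$, zero outside $(0,L)$, equal to $1$ on the middle third of this interval and affine on the other two thirds. Then $\int|\nabla\varphi|^2\le C/L$ and $\int\varphi^{p+1}\ge cLe^{-NL}$. Since $(q-2)L\le C$, the multiple $\varphi_1$ of $\varphi$ which satisfies Nehari's constraint has
\[
p\int|\nabla\varphi_1|^2=p\Big(\int|\nabla\varphi|^2\Big)^{q/2}\Big(\int\varphi^{p+1}\Big)^{1-q/2}\le CpL^{1-q}\le Cw^{1-q}.
\]
Rescale $\varphi_1$ to the annuli $\{(i-1)L<\tau<iL\}$, $1\le i\le k$. This multiplies its energy by at most $e^{\sigma kL}=e^{\kappa kw}\le e$. The first inequality in \eqref{radial} follows.

\smallskip
\emph{Step 2. A single nodal region.}
Write the nodal regions of $u_k$ as $A_i=\{\tau_i<\tau<\tau_i+L_i\}$, where $\tau_1=0$ and $L_k=\infty$, and put $w_i=\min\{1,\delta L_i\}$. We claim that
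\begin{equation}\label{region}
\int_{A_i}V^{N/2}\ge cw_i^{1-N},\qquad\int_{A_i}V^{q/2}\ge ce^{\sigma\tau_i}w_i^{1-q}.
\end{equation}
By scaling we may take $\tau_i=0$. If $w_i=1$, the claim follows from Lemma \ref{lem:eps}$(ii)$ and H\"older's inequality. If $w_i<1$, then $N=2$ or $L_i<1$, and in both cases
\[
\max_{A_i}u_k^2\le CL_i\int_{A_i}|\nabla u_k|^2=\frac{CL_i}p\int_{A_i}Vu_k^2 .
\]
Hence $\int_{A_i}V\ge c/w_i$. As $|A_i|\le Cw_i/\delta$, H\"older's inequality gives $\int_{A_i}V^a\ge c\,\delta^{a-1}w_i^{1-2a}$ for $a\in\{N/2,q/2\}$. Since $\delta^{a-1}\ge c$, this is \eqref{region}.

\smallskip
\emph{Step 3. The index.}
If $\kappa k\le1$, the second inequality in \eqref{radial} follows from $m(u_k)\ge k$. Let $\kappa k>1$, and for $\bar\tau>0$ let $\mathcal J=\{i:\tau_i\ge\bar\tau\}$. The intervals $(\tau_i,\tau_i+w_i/\delta)$ are disjoint and $\alpha/\delta\le C$, so
\[
\sum_{i\in\mathcal J}e^{-\alpha\tau_i}w_i\le C\delta\int_{\bar\tau}^\infty e^{-\alpha\tau}d\tau\le C\kappa^{-1}e^{-\alpha\bar\tau}.
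\]
Recall that $\sigma=\alpha(q-1)$. By H\"older's inequality, \eqref{region} and Step 1,
\[
(\#\mathcal J)^q\le\Big(\sum_{i\in\mathcal J}e^{\sigma\tau_i}w_i^{1-q}\Big)\Big(\sum_{i\in\mathcal J}e^{-\alpha\tau_i}w_i\Big)^{q-1}\le Ck^qe^{-\sigma\bar\tau}.
\]
Choose $\bar\tau=C/\sigma$ so that $\#\mathcal J\le k/2$. At least $k/2$ indices remain, and they satisfy $\sum_{i\notin\mathcal J}w_i\le\delta\bar\tau+1\le C/\kappa$. By \eqref{region} and Jensen's inequality, $\M(u_k)\ge ck(\kappa k)^{N-1}$. Theorem \ref{thm:index} completes the proof of \eqref{radial}.
\end{proof}

\begin{proof}[Proof of $(ii)$]
Let $H$, $K$, $G$ be the functions of Section \ref{sec:apriori} for $U$ and balls centered at $0$, and let $\Phi=r^{-\alpha}G$. We have
\[
\|u_k\|_\infty^{\alpha(p+1)}=R_k^{\sigma+\alpha},\qquad E(u_k)\le2R_k^\sigma H(R_k),\qquad R_k^2\ge\lambda_1(B)>1 .
\]
By \eqref{sup}, it therefore suffices to show that $\Phi$ is bounded on $[1,\infty)$. For $U$ the last two terms in \eqref{monotone} are absent, so
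\[
\Phi'=(N-2-\alpha)r^{-1-\alpha}K.
\]

If $N=2$, then $\Phi$ is nonincreasing. The equation shows that $h$ is nonincreasing in $r$, so $h\le\frac1{p+1}$ and $|U|\le1$. Hence $\Phi(1)\le3\pi$ for every $p$.

If $N\ge3$, then $\Phi$ is nondecreasing. By H\"older's inequality,
\[
\Phi(2r)-\Phi(r)\le Cr^{-2-\alpha}\int_{B_{2r}}U^2\le Cr^{-2\alpha}\Phi(2r)^{\frac2{p+1}} .
\]
Summing over dyadic radii gives $\Phi(2^n)\le\Phi(1)+C_p\Phi(2^n)^{2/(p+1)}$ for all $n\ge1$. So $\Phi$ is bounded.
\end{proof}

\begin{proof}[Proof of $(iii)$]
Here the constants may depend on $p$. Let $\theta$ be the polar angle in the $(x_1,x_2)$-plane and $\Sigma_j=\{|x|<j,\ 0<\theta<\pi/j\}$. Let $W$ be a least energy positive solution in $\Sigma_j$, extended by zero. The set $\Sigma_j$ contains a ball of fixed radius, and Poincar\'e's inequality in $\theta$ gives
\begin{equation}\label{poincare}
\int\varphi^2\le\int|\nabla\varphi|^2\qquad\text{for }\varphi\in H^1_0(\Sigma_j).
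\end{equation}
With Sobolev's inequality, these two facts give $\int|\nabla W|^2=\int W^{p+1}\asymp1$. Extending $j^{2/(p-1)}W(j\,\cdot)$ by odd reflections, we obtain a solution $\tilde u_j$ in $B$, by the principle of symmetric criticality and elliptic regularity. It has $2j$ nodal regions, so $m(\tilde u_j)\ge2j$, and $E(\tilde u_j)\asymp j^{1+\sigma}$.

By Theorem \ref{thm:index}, it remains to show that $\int W^a\le C$ for $a=N(p-1)/2<p+1$. If $W(x)^{p-1}>\frac14$, Lemma \ref{lem:eps} and H\"older's inequality give $\int_{B_1(x)}W^{p+1}\ge c$. Hence all such points lie within distance $2$ of a nonempty set $Z$ with $\#Z\le C$. Take $\zeta=e^{\dist(\cdot,Z)/2}$. By \eqref{poincare} and \eqref{uzeta},
\[
\int\zeta^2W^2\le\int\big(W^{p-1}\zeta^2+|\nabla\zeta|^2\big)W^2\le\frac12\int\zeta^2W^2+C.
\]
Thus $\int\zeta^2W^2\le C$. If $a<2$, the bound for $\int W^a$ follows from H\"older's inequality, since every negative power of $\zeta$ has bounded integral. If $a\ge2$, it follows by interpolation between $L^2$ and $L^{p+1}$.
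\end{proof}

\appendix
\section{A covering lemma}

By a \emph{neck} with center $y$ we mean a set $\{x\ne y:\ r\le|x-y|\le R\}$, where $0\le r<R\le\infty$.

\begin{lemma}\label{lem:cover}
Let $P\subset\R^2$ have $n\ge1$ points and let $d=\dist(\cdot,P)$. There is an absolute constant $C$ such that $\R^2\setminus P$ is covered by at most $Cn$ squares and necks with the following properties:
\begin{itemize}
\item[$(i)$] each point lies in at most $C$ of these sets;
\item[$(ii)$] on each square, $d$ is at least the side length;
\item[$(iii)$] each neck has its center $y$ in $P$, and $d(x)\ge|x-y|/2$ for $r/2\le|x-y|\le2R$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $P_j=P$ for all sufficiently negative integers $j$, and then let $P_j$ be a maximal $2^j$-separated subset of $P_{j-1}$. Every point of $P$ is within $2^{j+1}$ of $P_j$. Therefore the set $D_j=\{2^{j+3}\le d<2^{j+4}\}$ is covered by the annuli
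\[
A(y,j)=\{2^{j+3}\le|x-y|\le2^{j+5}\},\qquad y\in P_j.
\]
Call the pair $(y,j)$ \emph{crowded} if another point of $P_j$ lies within $2^{j+8}$ of $y$, and \emph{isolated} otherwise.

If $(y,j)$ is crowded, some $z\in P_j\setminus P_{j+9}$ lies within $2^{j+8}$ of $y$. A given $z$ belongs to $P_j\setminus P_{j+9}$ for at most nine values of $j$, and for each of them it can serve only a bounded number of points $y\in P_j$. So there are at most $Cn$ crowded pairs. For each of them we take the closed dyadic squares of side $2^j$ which meet $A(y,j)\cap D_j$, and we discard repetitions. On these squares $2^{j+2}\le d\le2^{j+5}$.

If $(y,j)$ is isolated, each point of $P$ has distance from $y$ at most $2^{j+1}$ or at least $2^{j+8}-2^{j+1}$. Hence $|x-y|/2\le d(x)\le|x-y|$ for $2^{j+2}\le|x-y|\le2^{j+6}$. For each $y$, split the integers $j$ for which $(y,j)$ is isolated into maximal runs of consecutive values, and take as a neck the union of the $A(y,j)$ over each run. Two runs for the same $y$ are separated by a crowded pair, so there are at most $Cn$ necks.

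Finally, if $x$ lies in a chosen square of side $2^j$ or in an isolated $A(y,j)$, then $2^{j+2}\le d(x)\le2^{j+5}$. This leaves at most four values of $j$, and boundedly many sets for each of them, which proves $(i)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADI} A.L. Amadori, F. De Marchis, I. Ianni, \emph{Morse index computation for radial solutions of the H\'enon problem in the disk}, arXiv:2102.13553.

\bibitem{BL1} A. Bahri, P.-L. Lions, \emph{Morse index of some min-max critical points. I. Application to multiplicity results}, Comm. Pure Appl. Math. 41 (1988), 1027--1037.

\bibitem{BL2} A. Bahri, P.-L. Lions, \emph{Solutions of superlinear elliptic equations and their Morse indices}, Comm. Pure Appl. Math. 45 (1992), 1205--1215.

\bibitem{BW} T. Bartsch, M. Willem, \emph{Infinitely many radial solutions of a semilinear elliptic problem on $\R^N$}, Arch. Rational Mech. Anal. 124 (1993), 261--276.

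\bibitem{DGIP} F. De Marchis, M. Grossi, I. Ianni, F. Pacella, \emph{Morse index and uniqueness of positive solutions of the Lane-Emden problem in planar domains}, J. Math. Pures Appl. 128 (2019), 339--378.

\bibitem{DIP3} F. De Marchis, I. Ianni, F. Pacella, \emph{Asymptotic analysis and sign-changing bubble towers for Lane-Emden problems}, J. Eur. Math. Soc. 17 (2015), 2037--2068.

\bibitem{DIP4} F. De Marchis, I. Ianni, F. Pacella, \emph{Morse index and sign-changing bubble towers for Lane-Emden problems}, Ann. Mat. Pura Appl. 195 (2016), 357--369.

\bibitem{DIP1} F. De Marchis, I. Ianni, F. Pacella, \emph{Exact Morse index computation for nodal radial solutions of Lane-Emden problems}, Math. Ann. 367 (2017), 185--227.

\bibitem{DIP2} F. De Marchis, I. Ianni, F. Pacella, \emph{A Morse index formula for radial solutions of Lane-Emden problems}, Adv. Math. 322 (2017), 682--737.

\bibitem{F} A. Farina, \emph{On the classification of solutions of the Lane-Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. 87 (2007), 537--561.

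\bibitem{GNY} A. Grigor'yan, Y. Netrusov, S.-T. Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surveys in Differential Geometry IX, International Press, 2004, 147--217.

\bibitem{HHM} H. Hajlaoui, A. Harrabi, F. Mtiri, \emph{Morse indices of solutions for super-linear elliptic PDEs}, Nonlinear Anal. 116 (2015), 180--192.

\bibitem{HL} Q. Han, F. Lin, \emph{Elliptic Partial Differential Equations}, second edition, Courant Lecture Notes 1, American Mathematical Society, 2011.

\bibitem{IS} I. Ianni, A. Salda\~na, \emph{Sharp asymptotic behavior of radial solutions of some planar semilinear elliptic problems}, J. Differential Equations 304 (2021), 102--164.

\bibitem{J} R.L. Jerrard, \emph{Lower bounds for generalized Ginzburg-Landau functionals}, SIAM J. Math. Anal. 30 (1999), 721--746.

\bibitem{KS} N. Kamburov, B. Sirakov, \emph{Uniform a priori estimates for positive solutions of the Lane-Emden equation in the plane}, Calc. Var. Partial Differential Equations 57 (2018), article 164.

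\bibitem{LY} P. Li, S.-T. Yau, \emph{On the Schr\"odinger equation and the eigenvalue problem}, Comm. Math. Phys. 88 (1983), 309--318.

\bibitem{Pa} F. Pacard, \emph{Partial regularity for weak solutions of a nonlinear elliptic equation}, Manuscripta Math. 79 (1993), 161--172.

\bibitem{Sa} E. Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. 152 (1998), 379--403.

\bibitem{St} M. Struwe, \emph{Superlinear elliptic boundary value problems with rotational symmetry}, Arch. Math. 39 (1982), 233--240.

\bibitem{Ta} K. Tanaka, \emph{Morse indices at critical points related to the symmetric mountain pass theorem and applications}, Comm. Partial Differential Equations 14 (1989), 99--128.

\bibitem{Ty} J. Tysk, \emph{Eigenvalue estimates with applications to minimal surfaces}, Pacific J. Math. 128 (1987), 361--366.

\bibitem{Y} X.-F. Yang, \emph{Nodal sets and Morse indices of solutions of super-linear elliptic PDEs}, J. Funct. Anal. 160 (1998), 223--253.

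\end{thebibliography}

\end{document}
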